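\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\def\a{\alpha}
\def\l{\lambda}
\def\s{\sigma}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\DD{\mathcal D}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\PP{\mathfrak P}
\def\dd{\textup{d}}
\def\dlog{\dd\log}
\def\dbar{\bar\partial}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\ol{\overline}
\def\INTC{K_2^T(C)_{\textup{int}}}

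\begin{document}

\title{On $K_2$ of the curves attached to an arrangement of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given lines $L_1=0,\dots,L_d=0$ in the affine plane, Liu and de Jeu constructed elements in the kernel of the tame symbol on the curve $\l L_1\cdots L_d=1$. They proved independence when $\abs{\l}$ is large and no three lines are concurrent, and integrality for certain arrangements with at most three directions. We remove these restrictions. For every arrangement, and every $\l$ for which the affine curve is smooth, we find all relations among the elements and show that the real regulator is injective on the group they generate. If no three lines are concurrent, this group has rank at least the genus for every $\l\ne0$. We also give a necessary and sufficient condition for integrality. The independence follows from a general bound: on a fibred surface $X$, the regulator of a class in $K_2$ with non-zero $\dlog$ vanishes on at most $p_g(X)+1$ fibres.
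\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The class number formula relates the zeta-function of a number field to the regulator of its units. Borel \cite{Borel} proved an analogue for the higher $K$-groups of the field, Bloch \cite{Bloch} found one for $K_2$ of CM-elliptic curves, and the conjectures of Beilinson \cite{Be85} place these results in a common framework. For a curve they predict a supply of elements in $K_2$ with non-degenerate regulator. In this paper we consider families of curves on which such elements can be written down, and we prove the non-degeneracy on every member of the family.

We first fix notation, following \cite{DJZ,LJ}. For a field $F$, the group $K_2(F)$ is generated by symbols $\{a,b\}$ with $a,b$ in $F^*$, which are bimultiplicative and satisfy $\{a,1-a\}=0$. A discrete valuation $v$ on $F$ gives the \emph{tame symbol}
\begin{equation}\label{eqn:tame}
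T_v\{a,b\}=(-1)^{v(a)v(b)}\,\ol{a^{v(b)}/b^{v(a)}}\,,
\end{equation}
with values in the multiplicative group of the residue field. If $F$ is the function field of a smooth, proper, geometrically irreducible curve $C$ over a field $k$, then $K_2^T(C)$ is the common kernel of the tame symbols at the closed points of $C$. If $k$ is a number field, the subgroup $\INTC$ of \emph{integral} elements is the common kernel of the tame symbols along all irreducible curves on a regular proper model of $C$ over the ring of integers $\OO_k$. It does not depend on the model \cite[Proposition~4.1]{LJ}.

Suppose that $k\subseteq\C$. Extend
\begin{equation}\label{eqn:eta}
\eta(a,b)=\log\abs{a}\,\dd\arg(b)-\log\abs{b}\,\dd\arg(a)
\end{equation}
additively to sums of symbols. For $\a$ in $K_2^T(C)$, the resulting closed form $\eta(\a)$ has a well-defined class $\reg(\a)$ in $H^1(C(\C),\R)$, the \emph{real regulator} of $\a$ (see \cite[Section~3]{DJZ}; we omit the usual factor $1/2\pi$). It is zero on elements that come from $K_2(k)$. If $k\subseteq\R$, it lies in the subspace $H^1(C(\C),\R)^-$ on which complex conjugation of $C(\C)$ acts as $-1$, and this subspace has dimension equal to the genus $g(C)$. For $k=\Q$, Beilinson conjectures that $\reg$ maps $\INTC\otimes\R$ isomorphically onto it, with determinant related to $L(C,2)$.

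Dokchitser, de Jeu and Zagier \cite{DJZ} constructed integral elements on hyperelliptic curves of every genus. Liu and de Jeu \cite{LJ} then considered the curves
\begin{equation*}
\l L_1\cdots L_d=1,
\end{equation*}
where the $L_i$ define distinct lines in the affine plane. They attached an element of $K_2^T(C)$ to each triangle and each parallelogram formed by the lines, and showed that the group $V$ generated by these has $g$ generators, where $g$ is the genus of the general member of the family. By computing the limit of the regulator, they proved that the generators are independent if no three lines are concurrent and $\abs{\l}$ exceeds an unspecified bound depending on the lines \cite[Theorem~6.7 and Corollary~6.8]{LJ}. They proved integrality for certain arrangements with two or three directions \cite[Theorem~4.3]{LJ}.

Further constructions are given in \cite{KM,LC,BJLR}. In the last two of these, independence is again obtained from a limit of the regulator. For the curves $(1-x^n)(1-y^m)=t$, Asakura \cite{Asakura} expressed the regulator by hypergeometric functions. Finiteness theorems for the locus on which a real regulator vanishes in a family were proved by Guilloux and March\'e \cite{GM} in genus one, and by Acuna, Akman and Kerr \cite{AAK}. Such theorems do not say where the exceptional curves are, or whether there are any.

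Our goal is to determine the rank and the integrality of $V$ without the restrictions in \cite{LJ}. Firstly, let $m_p$ be the number of lines through an intersection point $p$. We show that, for \emph{every} $\l\ne0$ for which the affine curve is smooth, $V$ is free of rank
\begin{equation*}
g-\sum_p\binom{m_p-1}{2},
\end{equation*}
and the real regulator is injective on $V\otimes\R$. So the $g$ generators are independent if and only if no three lines are concurrent. In that case $V$ has rank at least $g(C)$ even if the affine curve is singular. If moreover the lines and $\l$ are real, then the regulator maps $V\otimes\R$ onto $H^1(C(\C),\R)^-$, with no exceptional $\l$. Secondly, for any arrangement over a number field, we show that $V$ is integral if and only if $\l$ lies in an explicit non-zero fractional ideal. This gives as many explicit independent integral elements as Beilinson predicts on smooth plane curves over $\Q$ of every degree at least three, and on non-hyperelliptic curves over $\Q$ of every genus at least three.

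The independence is not proved by a limit calculation. We show instead that, on any fibred surface $X$, the regulator of a class with non-zero $\dlog$ vanishes on at most $p_g(X)+1$ fibres. This is deduced from the Hodge index theorem. Our curves are fibres of a rational surface, and the one zero that is allowed occurs at $\l=0$. We prove nothing about the $L$-value or about upper bounds for the rank of $\INTC$. Over a number field $k\ne\Q$ we obtain at most $g$ elements, whereas $g\cdot[k:\Q]$ are predicted.

The paper is organized as follows. Section~\ref{section:construction} recalls the curves and the elements. In Section~\ref{section:relations} we find the relations that hold before $\l$ is specialized (Proposition~\ref{prop:relations}). Section~\ref{section:integrality} contains the integrality criterion (Theorem~\ref{thm:integral}). In Section~\ref{section:vanishing}, which is independent of the three sections before it, we prove the bound for fibred surfaces (Theorem~\ref{thm:zeros}). In Section~\ref{section:independence} we deduce our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) and give examples. Numbered references to \cite{LJ} are to its arXiv version.

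\section{Elements in $K_2^T$ for the curves of an arrangement} \label{section:construction}

Let $k$ be a field of characteristic zero. Fix polynomials $L_1,\dots,L_d$ of degree one in $k[x,y]$ that define distinct lines, not all parallel, and put $f=L_1\cdots L_d$. A \emph{vertex} is a point $p$ of $\A^2$ that lies on $m_p\ge2$ of the lines. We let
\begin{equation}\label{eqn:grho}
g=\sum_p\binom{m_p}{2}-d+1,
\qquad
\rho=\sum_p(m_p-1)-d+1=g-\sum_p\binom{m_p-1}{2}.
\end{equation}
For $\l$ in $k^*$, let $C^\circ$ be the affine curve defined by
\begin{equation}\label{eqn:curve}
\l f(x,y)=1.
\end{equation}
The polynomial $\l f-1$ is absolutely irreducible \cite[Lemma~2.2]{LJ}. Let $C$ be the normalization of the projective closure of $C^\circ$, with function field $F$. The curve $C^\circ$ is smooth for all but finitely many $\l$, and then $C$ has genus $g$ \cite[Lemma~2.7 and~(2.8)]{LJ}.

A \emph{triangle} consists of three lines of the arrangement that are given by $u=0$, $w=0$ and $u+w=1$ in suitable affine coordinates $u,w$. A \emph{parallelogram} consists of four lines given by $u=0$, $u=1$, $w=0$ and $w=1$. We call both \emph{polygons}, and consider the coordinates $u,w$ as part of the polygon. For a polygon $\Pi$ we define
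\begin{equation}\label{eqn:symbol}
\s_\Pi=
\begin{dcases}
\Bigl\{\frac{u}{u+w-1},\frac{w}{u+w-1}\Bigr\} & \text{if $\Pi$ is a triangle,}\\
\Bigl\{\frac{u}{u-1},\frac{w}{w-1}\Bigr\} & \text{if $\Pi$ is a parallelogram.}
\end{dcases}
\end{equation}
These are the elements of type $T$ and $R$ in \cite[(2.3) and (2.4)]{LJ}. An element of type $T$ is also defined there for three concurrent lines, but it has the form $\{z,1-z\}$ and so is zero.

Let $W$ be the subgroup of $K_2(k(x,y))$ generated by the $\s_\Pi$. The entries in~\eqref{eqn:symbol} are units along $C^\circ$, so specialization \cite[Section~2]{Milnor} gives a homomorphism $W\to K_2(F)$. We denote its image by $V$, and the image of $\s_\Pi$ again by $\s_\Pi$.

\begin{lemma}\label{lemma:pole}
Let $v$ be a discrete valuation on a field, and let $u,w$ be elements of this field for which one of the symbols in~\eqref{eqn:symbol} is defined. If $v(u)<0$ or $v(w)<0$, then the tame symbol at $v$ of this symbol is~$1$.
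\end{lemma}

\begin{proof}
Write the symbol as $\{a,b\}$. We may assume $v(u)<0$ and $v(u)\le v(w)$. For a parallelogram, $a$ is a unit with residue~$1$, and the claim follows. The same holds for a triangle if $v(u)<v(w)$. In the remaining case $v(a)=v(b)=n$, say. If $n=0$ we are done. Otherwise $v(u+w-1)>v(u)$, so $a/b=u/w$ has residue $-1$, and the tame symbol is $(-1)^{n^2+n}=1$.
\end{proof}

At a point of $C$ above $C^\circ$ all the $L_i$ are units, and at any other point $u$ or $w$ has a pole. So we recover the fact that $V\subseteq K_2^T(C)$ \cite[Lemma~2.5]{LJ}. In the same way, on any smooth compactification of $\A^2$, the elements of $W$ have trivial tame symbol along all curves other than the lines of the arrangement.

\section{Relations among the elements} \label{section:relations}

Liu and de Jeu found relations by cutting up polygons \cite[Lemma~3.1]{LJ}. We now describe all relations in $W$; they are a version in $K_2$ of the relations among logarithmic forms in \cite{OS}.

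Let $\Gamma$ be the bipartite graph whose nodes are the vertices and the lines, with an edge $(p,L)$ whenever $p$ lies on $L$. It is connected, so $H_1(\Gamma,\Z)$ is free of rank $\rho$. We view its elements as families of integers $(n_{p,L})$ with sum zero for each fixed $p$ and for each fixed $L$. For $\a$ in $W$ and a line $L$, the tame symbol $T_L(\a)$ is a rational function on $L$, and we put
\begin{equation*}
\partial\a=\bigl(\ord_pT_L(\a)\bigr)_{p,L}.
\end{equation*}
We write $\dlog\{a,b\}=\dlog a\wedge\dlog b$.

\begin{proposition}\label{prop:relations}
The map $\partial$ is an isomorphism from $W$ to $H_1(\Gamma,\Z)$. In particular, $W$ is free of rank $\rho$. If $k=\C$, then $\dlog$ is injective on $W\otimes\R$.
\end{proposition}

\begin{proof}
For a triangle, the tame symbols of $\s_\Pi$ along $u=0$, $w=0$ and $u+w=1$ are $(w-1)/w$, $u/(u-1)$ and $-w/u$. For a parallelogram, those along $u=0$, $u=1$, $w=0$ and $w=1$ are $(w-1)/w$, $w/(w-1)$, $u/(u-1)$ and $(u-1)/u$. So $\partial\s_\Pi$ is the cycle that runs once around $\Pi$. Moreover, for every $\a$ in $W$, the function $T_L(\a)$ has zeroes and poles only at vertices, and has value~$1$ at infinity.

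The group $H_1(\Gamma,\Z)$ is generated by the cycles given by cyclic sequences of lines $(M_1,\dots,M_n)$ in which consecutive lines have different directions. We show by induction on $n$ that these lie in the image of $\partial$. For $n=2$ the cycle is zero, and for $n=3$ it is zero or runs around a triangle. Let $n\ge4$. If $M_1$ and $M_3$ have different directions, then subtracting $(M_1,M_2,M_3)$ removes $M_2$ from the sequence. We proceed similarly if $M_2$ and $M_4$ have different directions. Otherwise $(M_1,M_2,M_3,M_4)$ is zero or runs around a parallelogram, and subtracting it removes $M_2$ and $M_3$.

Now suppose $\partial\a=0$. Then $T_L(\a)=1$ for all $L$, so $\a$ has trivial tame symbol along every curve in $\A^2$. For any field $K$, the common kernel of the tame symbols on $K_2(K(z))$ at the closed points of the affine line is $K_2(K)$, which injects into $K_2(K(z))$ \cite[Theorem~2.3]{Milnor}. Applying this twice shows that $\a$ lies in $K_2(k)$. Specialization along the line at infinity is injective on $K_2(k)$, by the same theorem. It maps each $\s_\Pi$ to a symbol $\{z,1-z\}$ or to $\{1,1\}$. Hence $\a=0$.

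Finally, the residue at $p$ of the residue along $L$ of $\dlog\a$ is, up to a fixed sign, $\ord_pT_L(\a)$. So $\dlog\a$ determines $\partial\a$, also for $\a$ in $W\otimes\R$.
\end{proof}

\section{Integrality for any number of directions} \label{section:integrality}

In this section $k$ is a number field. For a polygon $\Pi$, write $f$ as a polynomial in the coordinates $u,w$ of $\Pi$, and let $\mathfrak c_\Pi$ be the fractional ideal generated by its coefficients. The coefficients of a polynomial of degree one generate the same ideal as its values at the corners of $\Pi$. So by Gauss's lemma
\begin{equation}\label{eqn:content}
\mathfrak c_\Pi=\prod_{i=1}^d\bigl(L_i(p) : p\text{ a corner of }\Pi\bigr).
\end{equation}
We assume that there is at least one polygon, since otherwise $V=0$. Then $\mathfrak a=\bigcap_\Pi\mathfrak c_\Pi^{-1}$ is a non-zero fractional ideal that depends only on $f$.

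\begin{theorem}\label{thm:integral}
For $\l$ in $k^*$ and a polygon $\Pi$, the following are equivalent:
\begin{enumerate}
\item $\s_\Pi$ is in $\INTC$;
\item some non-zero multiple of $\s_\Pi$ is in $\INTC$;
\item $\l$ is in $\mathfrak c_\Pi^{-1}$.
\end{enumerate}
In particular, $V\subseteq\INTC$ if and only if $\l$ is in $\mathfrak a$.
\end{theorem}

\begin{proof}
Assume (3), so that $\l f$ is in $\OO_k[u,w]$. Let $v$ be the valuation of an irreducible curve on a regular proper model of $C$. It is non-negative on $\OO_k$. If $v(u)<0$ or $v(w)<0$, then $T_v(\s_\Pi)=1$ by Lemma~\ref{lemma:pole}. Otherwise, let $e$ be $uw(u+w-1)$ for a triangle, and $uw(u-1)(w-1)$ for a parallelogram. By Gauss's lemma $\l f=eh$ with $h$ in $\OO_k[u,w]$. Since $eh=1$ in $F$, each factor of $e$ is a unit at $v$, and again $T_v(\s_\Pi)=1$. This proves (1), which clearly implies (2).

Suppose that (3) fails, so that some coefficient of $\l f$ has negative valuation at a prime $\PP$. We use a Newton polygon, much as in \cite{RV}. Let $v_0$ be the Gauss extension to $k(w)$ of the valuation at $\PP$. View $G=1-\l f$ as a polynomial in $u$ over $k(w)$. It is irreducible, and $F=k(w)[u]/(G)$. Its constant term is~$1$ because $u$ divides $f$, and some other coefficient has negative valuation. So its Newton polygon has a side of negative slope, and $v_0$ has an extension $v$ to $F$ with $v(u)>0$. We normalize $v$ to have value group $\Z$. The residue $\ol w$ of $w$ is transcendental over $\OO_k/\PP$, and for both types of polygon we find that
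\begin{equation*}
T_v(\s_\Pi)=\Bigl(\frac{\ol w}{\ol w-1}\Bigr)^{-v(u)}.
\end{equation*}
This has infinite order. The valuation $v$ belongs to a curve $\DD$ on the normalization in $F$ of the projective line over $\OO_k$ with coordinate $w$. That surface is regular outside finitely many closed points, and resolving these \cite{Lipman} gives a regular proper model on which $\DD$ still occurs. Hence (2) fails.
\end{proof}

\begin{remark}\label{remark:integral}
If the coefficients of the $L_i$ and the coordinates of all vertices are in $\OO_k$, then $\OO_k\subseteq\mathfrak a$ by~\eqref{eqn:content}. This includes \cite[Theorem~4.3]{LJ}, where the lines have the form $x+a$, $y+b$ and $y-x+c$ with $a,b,c$ in $\OO_k$. The proof given there needs the directions of the lines to stay distinct modulo every prime, which over $\Q$ allows only three of them. Theorem~\ref{thm:integral} shows that this condition is not necessary.
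\end{remark}

\section{When does the regulator vanish on a fibre?} \label{section:vanishing}

In this section the base field is $\C$. Let $X$ be a smooth, connected, projective surface, and let $p_g=\dim H^0(X,\Omega_X^2)$. Let $\pi:X\to B$ be a morphism onto a smooth projective curve, with connected fibres $X_b$. We fix an element
\begin{equation*}
\a=\sum_je_j\{a_j,a_j'\}\quad\text{in } K_2(\C(X))\otimes\R
\end{equation*}
whose tame symbol in $\C(D)^*\otimes\R$ is trivial for every irreducible curve $D$ that is not contained in a fibre. Put $\omega=\dlog\a$ and $\eta=\sum_je_j\,\eta(a_j,a_j')$. Then $\dd\eta=\im\omega$ outside the union $Z$ of the zeroes and poles of the $a_j$ and $a_j'$. Along an irreducible curve $D$, the form $\omega$ has at most a simple pole, with residue $\pm\dlog T_D(\a)$. So its poles lie in fibres. We call $b$ \emph{polar} if $\omega$ has a pole along a component of $X_b$.

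Choose a finite set $\Sigma\subset B$ such that $\pi$ is smooth and $Z$ is \'etale over $S=B\setminus\Sigma$. Let $\HH$ be the local system on $S$ with fibres $H^1(X_t,\R)$, let $\HH_\C$ be its complexification, and let $Q$ be the flat alternating form given by the cup product. For $t$ in $S$, the periods of $\eta$ on $X_t$ around the points of $Z\cap X_t$ are zero, by the assumption on the tame symbols. So $\eta$ defines a class $r(t)$ in $H^1(X_t,\R)$, the regulator of $\a$ on $X_t$. This gives a $C^\infty$ section $r$ of $\HH$.

Call a $C^\infty$ $2$-form $A$ on $\pi^{-1}(S)$ \emph{admissible} if, for a local coordinate $t$ on $S$, it has the form $\dd t\wedge c_1+\dd\ol t\wedge c_2$ with $1$-forms $c_1,c_2$ that are closed on the fibres. Then
\begin{equation*}
[A]=\dd t\otimes[c_1]+\dd\ol t\otimes[c_2]
\end{equation*}
is a well-defined $1$-form on $S$ with values in $\HH_\C$. If $A$ is holomorphic, then it is admissible, and $[A]$ is holomorphic and therefore closed. We define a product of $\HH_\C$-valued $1$-forms by $(\phi\otimes c)\cdot(\phi'\otimes c')=-Q(c,c')\,\phi\wedge\phi'$. The sign is chosen so that, for admissible $A$ and $A'$,
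\begin{equation}\label{eqn:fubini}
[A]\cdot[A']\ \text{ is the integral of $A\wedge A'$ along the fibres.}
\end{equation}
Applying Stokes' theorem to a family of loops in the fibres gives the familiar formula for the derivative of the regulator (cf.~\cite{Collino}),
\begin{equation}\label{eqn:derivative}
\dd r=\frac1{2i}\bigl([\omega]-\ol{[\omega]}\bigr).
\end{equation}

Let $s$ be a coordinate on a small disc $\Delta$ centred at a point $b$ of $B$. We say that a section or a $1$-form with values in $\HH_\C$ is $O(\abs s^a)$ if this holds, on every sector of $\Delta\setminus\{b\}$, for its coefficients with respect to a flat basis (and to $\dd s$ and $\dd\ol s$). Below, $\delta$ denotes a sufficiently small positive number.

\begin{lemma}\label{lemma:growth}
If $\mu$ is a holomorphic $2$-form on $\pi^{-1}(\Delta)$, then $[\mu]=O(\abs s^{\delta-1})$.
\end{lemma}

\begin{proof}
By semistable reduction \cite{KKMS}, after a base change $s=\tau^n$ there is a smooth model that maps to $X$ and whose special fibre is reduced with normal crossings. The pullback of $\mu$ is holomorphic, so it equals $\dd\tau\wedge\theta$ for a section $\theta$ of the relative dualizing sheaf. Near a node $z_1z_2=\tau$, the form $\theta$ is a holomorphic multiple of $\dd z_1/z_1$, so its periods are $O(\abs{\log\abs\tau})$ on sectors. Since $\dd\tau=\frac1ns^{1/n-1}\dd s$, any $\delta<1/n$ will do.
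\end{proof}

If $b$ is not polar, then $\dd r=O(\abs s^{\delta-1})$ by~\eqref{eqn:derivative} and the lemma. So $r$ has a limit on every sector. These limits form a flat section $r(b)$ of $\HH$ on $\Delta\setminus\{b\}$, and
\begin{equation}\label{eqn:nonpolar}
r-r(b)=O(\abs s^\delta).
\end{equation}
For $b$ in $S$ this agrees with the earlier meaning of $r(b)$. A loop $\gamma$ in $X_b$ that avoids $Z$ and the critical points of $\pi$ extends to a family of loops $\gamma_t$ in the nearby fibres, and by continuity
\begin{equation}\label{eqn:loop}
r(b)(\gamma_t)=\int_\gamma\eta.
\end{equation}
We say that \emph{the regulator vanishes at $b$} if $b$ is not polar and $r(b)=0$. If $b$ is polar, then the lemma applies to $s\omega$, and we find
\begin{equation}\label{eqn:polar}
[\omega]=O(\abs s^{\delta-2}),\qquad r=O(\abs s^{\delta-1}).
\end{equation}

We need two more lemmas. The first separates the polar fibres.

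\begin{lemma}\label{lemma:polar}
For each polar $b$ there is a meromorphic $2$-form $\omega_b$ on $X$ such that $\omega_b$ is holomorphic outside $X_b$ and $\omega-\omega_b$ is holomorphic near $X_b$.
\end{lemma}

\begin{proof}
Let $\chi$ be a $C^\infty$ function on $B$ that equals $1$ near $b$ and is supported in a disc containing no other point of $\Sigma$. Then $\zeta=\dd\chi\wedge\omega$ is a $\dbar$-closed $C^\infty$ form of type $(2,1)$ on $X$. Let $\beta$ be a holomorphic $1$-form on $X$. Then $\ol\beta$ defines a flat section $c$ of $\HH_\C$. Using $\ol\omega\wedge\ol\beta=0$, together with~\eqref{eqn:fubini} and~\eqref{eqn:derivative}, we obtain
\begin{equation*}
\int_X\zeta\wedge\ol\beta=\int_X(\omega-\ol\omega)\wedge\dd\chi\wedge\ol\beta=-2i\int_S\dd Q(r,c)\wedge\dd\chi=0,
\end{equation*}
because $\dd\chi$ has compact support in $S$. The forms $\ol\beta$ represent $H^1(X,\OO_X)$, so by Serre duality $\zeta=\dbar\psi$ for a $C^\infty$ form $\psi$ of type $(2,0)$. Take $\omega_b=\chi\omega-\psi$.
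\end{proof}

\begin{lemma}\label{lemma:index}
Let $E$ be a complex vector space of closed $C^\infty$ $1$-forms on $S$ with values in $\HH_\C$, each of which is $O(\abs s^{\delta-1})$ at every point of $\Sigma$. If $\int_S\Xi\cdot\ol\Xi>0$ for all $\Xi\ne0$ in $E$, then $\dim E\le2p_g$.
\end{lemma}

\begin{proof}
We may assume that $E$ is finite-dimensional. We first reduce to the case of compact support. On a punctured disc around a point of $\Sigma$, let $\Theta(s)$ be the integral of $\Xi$ along the ray from $0$ to $s$, using parallel transport. Then $\Theta$ is a single-valued section of $\HH_\C$, and $\Theta=O(\abs s^\delta)$. We have $\dd\Theta=\Xi$, because the integral of $\Xi$ over an arc of radius $\varepsilon$ is $O(\varepsilon^\delta)$. With a cut-off function $\chi$ that equals $1$ near $\Sigma$, the closed form $\Xi_c=\Xi-\dd(\chi\Theta)$ has compact support in $S$, and it depends linearly on $\Xi$. The difference
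\begin{equation*}
\Xi\cdot\ol\Xi-\Xi_c\cdot\ol{\Xi_c}=\Xi\cdot\dd(\chi\ol\Theta)+\dd(\chi\Theta)\cdot\ol{\Xi_c}
\end{equation*}
is exact, with boundary integrals $O(\varepsilon^{2\delta})$ over $\abs s=\varepsilon$. So replacing $\Xi$ by $\Xi_c$ does not change $\int_S\Xi\cdot\ol\Xi$.

Now let $\Xi$ have compact support. Using local trivializations and a partition of unity, choose an admissible $A$ with compact support and $[A]=\Xi$. With $\kappa_B$ an area form on $B$, we have $\dd A=\kappa_B\wedge c$ for a $1$-form $c$ that is closed on the fibres, and $\dd\Xi=\kappa_B\otimes[c]$. As $\dd\Xi=0$, on each fibre $c=\dd h$ for a unique function $h$ of mean zero with respect to a fixed K\"ahler metric. This $h$ is $C^\infty$ on $\pi^{-1}(S)$ and has compact support. Replacing $A$ by $A-h\kappa_B$, we may assume that $A$ is closed. We do this for a basis of $E$, and extend linearly.

After extension by zero, $A$ has a class in $H^2(X,\C)$. This class is orthogonal to that of a fibre, and $\int_XA\wedge\ol A=\int_S\Xi\cdot\ol\Xi$ by~\eqref{eqn:fubini}. By the Hodge index theorem the intersection form on $H^2(X,\R)$ has $2p_g+1$ positive eigenvalues \cite[Chapter~IV]{BHPV}. The class of a fibre is non-zero and isotropic, so on its orthogonal complement there are $2p_g$ of them. Hence $\dim E\le2p_g$.
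\end{proof}

\begin{theorem}\label{thm:zeros}
If $\dlog\a\ne0$, then the regulator of $\a$ vanishes at no more than $p_g+1$ points of $B$.
\end{theorem}

\begin{proof}
Suppose that it vanishes at distinct points $b_0,\dots,b_n$, which we add to $\Sigma$. For $1\le j\le n$, choose a real harmonic function on $B\setminus\{b_0,b_j\}$ with singularities $\log\abs s$ at $b_j$ and $-\log\abs s$ at $b_0$. Let $\Phi$ be the complex vector space spanned by these $n$ functions. For $\varphi$ in $\Phi$ and $\kappa$ in $H^0(X,\Omega_X^2)$, put
\begin{equation}\label{eqn:Xi}
\mu=\kappa+\sum_{b\text{ polar}}\varphi(b)\,\omega_b,
\qquad
\Xi=\varphi\,[\omega]-[\mu]+2i\,r\,\dbar\varphi,
\end{equation}
with $\omega_b$ as in Lemma~\ref{lemma:polar}. (The shape of $\Xi$ is suggested by the regulator form of a symbol in $K_3$; cf.~\cite{Goncharov}.) Then $\Xi$ depends linearly on $(\varphi,\kappa)$. We check the conditions of Lemma~\ref{lemma:index}.

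Since $\varphi$ is harmonic and $\ol{[\omega]}\wedge\dbar\varphi=0$, it follows from~\eqref{eqn:derivative} that
\begin{equation*}
\dd\Xi=\dbar\varphi\wedge[\omega]+2i\,\dd r\wedge\dbar\varphi=\dbar\varphi\wedge[\omega]+[\omega]\wedge\dbar\varphi=0.
\end{equation*}

Next, let $b$ be in $\Sigma$. If $b$ is not polar, then $[\omega]$ and $[\mu]$ are $O(\abs s^{\delta-1})$, and $\varphi$ has at most a logarithmic singularity. If $b$ is one of the $b_j$, then $\dbar\varphi=O(\abs s^{-1})$, and $r=O(\abs s^\delta)$ by~\eqref{eqn:nonpolar} because $r(b)=0$. At the other non-polar points both $r$ and $\dbar\varphi$ are bounded. If $b$ is polar, then $\varphi$ is smooth at $b$, and we write
\begin{equation*}
\Xi=(\varphi-\varphi(b))\,[\omega]+[\varphi(b)\omega-\mu]+2i\,r\,\dbar\varphi.
\end{equation*}
Here $\varphi(b)\omega-\mu$ is holomorphic near $X_b$, so we can apply Lemma~\ref{lemma:growth} to the middle term and~\eqref{eqn:polar} to the other two. In all cases $\Xi=O(\abs s^{\delta-1})$, after decreasing $\delta$.

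Finally, the part of $\Xi$ of type $(1,0)$ is $[\varphi\omega-\mu]$, and the part of type $(0,1)$ is $2i\,r\,\dbar\varphi$. The mixed terms in $\Xi\cdot\ol\Xi$ vanish because $B$ is a curve. As $r$ is real and $Q$ is alternating, we have $Q(r,\ol r)=0$, so the part of type $(0,1)$ contributes nothing. Therefore
\begin{equation*}
\int_S\Xi\cdot\ol\Xi=\int_{\pi^{-1}(S)}(\varphi\omega-\mu)\wedge\ol{(\varphi\omega-\mu)}.
\end{equation*}
This is positive unless $\varphi\omega=\mu$. In that case $\varphi=\mu/\omega$ is meromorphic. A non-zero element of $\Phi$ has a logarithmic singularity, so then $\varphi=0$, and hence $\kappa=0$.

Thus the forms $\Xi$ make up a space of dimension $n+p_g$ as in Lemma~\ref{lemma:index}. It follows that $n\le p_g$.
\end{proof}

\section{Linear independence of the elements} \label{section:independence}

We return to the notation of Section~\ref{section:construction}, at first with $k=\C$, and view the curves~\eqref{eqn:curve} as the fibres of $f$ over $t=1/\l$.

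\begin{lemma}\label{lemma:surface}
There is a smooth projective rational surface $X$ containing $\A^2$, on which $f$ extends to a morphism $\pi:X\to\P^1$ with connected fibres, such that:
\begin{enumerate}
\item for $t$ in $\C^*$, the fibre $X_t$ consists of the affine curve $f=t$ and $d$ further points, at which $\pi$ is smooth;
\item $H^1(X_\infty,\R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $\P^2$ at the points at infinity of the lines. Fix one of the lines, choose affine coordinates in which it is $x=0$, and let $e\ge1$ be the number of lines not parallel to it. With $z=1/y$, the functions $x$ and $z$ are coordinates at the point where its strict transform meets the exceptional curve $z=0$. There $f=xq(x,z)/z^e$ with $q(0,0)\ne0$. These $d$ points are the only ones where the zeroes and the poles of $f$ meet. Using the coordinates $xq$ and $z$, we see that $e$ further blow-ups resolve the indeterminacy. The function $f$ has a pole along the first $e-1$ new exceptional curves, and is a coordinate on the last one. This gives (1). The fibres $X_t$ for $t$ in $\C^*$ are irreducible, so all fibres are connected. The complement of $\A^2$ is a tree of smooth rational curves, and $X_\infty$ is a union of some of them, which gives (2).
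\end{proof}

For a singular point $P$ of $C^\circ$, let $n_P$ be the number of branches at $P$, and put
\begin{equation*}
\ell=\sum_P(n_P-1).
\end{equation*}
The fibre $X_{1/\l}$ is reduced and irreducible of arithmetic genus $g$, with normalization $C$ and with the same singularities as $C^\circ$. The $\delta$-invariant at $P$ is at least $n_P-1$, so
\begin{equation}\label{eqn:ell}
\ell\le g-g(C).
\end{equation}

\begin{theorem}\label{thm:main}
For every arrangement over $\C$ and every $\l$ in $\C^*$, the kernel of
\begin{equation*}
\reg:W\otimes\R\to H^1(C(\C),\R)
\end{equation*}
has dimension at most $\ell$. In particular, this map is injective if $C^\circ$ is smooth, or has only unibranch singularities.
\end{theorem}

We state the consequences before giving the proof.

\begin{corollary}\label{cor:main}
Let $k$ be a field of characteristic zero, and let $\l$ be in $k^*$.
\begin{enumerate}
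\item If $C^\circ$ is smooth, then $W\to V$ is an isomorphism, so $V$ is free of rank $g-\sum_p\binom{m_p-1}2$. In particular, the $g$ generators of $V$ in \cite[Proposition~3.2]{LJ} are independent if and only if no three lines are concurrent.
\item In general, $V$ has rank at least $g(C)-\sum_p\binom{m_p-1}2$.
\item If $k\subseteq\R$ and no three lines are concurrent, then $\reg$ maps $V\otimes\R$ onto $H^1(C(\C),\R)^-$. It is an isomorphism if $C^\circ$ is smooth.
\item If $k=\Q$, no three lines are concurrent, and $\l$ is in $\mathfrak a$, then there are $g(C)$ elements $\s_\Pi$ in $\INTC$ whose regulator determinant is non-zero.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:relations}, the group $W$ is free of rank $\rho$ and does not change under extension of $k$. So the kernel of $W\to V$ is finitely generated, and its elements already vanish over some finitely generated subfield of $k$ containing $\l$ and the coefficients of the $L_i$. Embedding this subfield into $\C$, we see from Theorem~\ref{thm:main} that the kernel has rank at most $\ell$. With~\eqref{eqn:grho} and~\eqref{eqn:ell} this gives (1) and (2). In (3) the image has dimension at least $g-\ell\ge g(C)$, which is the dimension of the target. Part (4) follows from (3) and Theorem~\ref{thm:integral}.
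\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be as in Lemma~\ref{lemma:surface}. By the observation at the end of Section~\ref{section:construction}, the tame symbols of an element $\a$ of $W\otimes\R$ are trivial except along the lines of the arrangement, which lie in $X_0$. So Section~\ref{section:vanishing} applies to $\a$, and no point other than $0$ is polar. We take for $Z$ the union of the lines and of $X\setminus\A^2$, and write $r_\a$ for the section attached to $\a$. It depends linearly on $\a$.

We use the local invariant cycle theorem \cite[Corollaire~6.2.9]{BBD}: for a small disc $\Delta$ around any $b$ in $\P^1$, the restriction map
\begin{equation}\label{eqn:invariant}
H^1(X_b,\R)\simeq H^1(\pi^{-1}(\Delta),\R)\to H^0(\Delta\setminus\{b\},\HH)
\end{equation}
is surjective. For $b=\infty$ the left-hand side is zero by Lemma~\ref{lemma:surface}(2). Hence the regulator of every $\a$ vanishes at $\infty$.

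If $\a\ne0$, then $\dlog\a\ne0$ by Proposition~\ref{prop:relations}. Since $p_g(X)=0$, Theorem~\ref{thm:zeros} shows that the regulator of $\a$ vanishes nowhere else. So for $b=1/\l$ the linear map $\a\mapsto r_\a(b)$ is injective. Lifting it through~\eqref{eqn:invariant}, we obtain an injective linear map $\a\mapsto c_\a$ from $W\otimes\R$ to $H^1(X_b,\R)$.

Let $\gamma$ be a loop in the smooth part of $C^\circ$. It avoids $Z$ and the critical points of $\pi$, and it is homotopic in $\pi^{-1}(\Delta)$ to the loops $\gamma_t$. So~\eqref{eqn:loop} gives $c_\a(\gamma)=\int_\gamma\eta(\a)$. Such loops generate $H_1(C(\C),\Z)$, hence $c_\a$ pulls back to $\reg(\a)$ on $C(\C)$. As a topological space, $X_b$ is obtained from $C(\C)$ by identifying $n_P$ points for each singular point $P$. Therefore the kernel of $H^1(X_b,\R)\to H^1(C(\C),\R)$ has dimension $\ell$, and the theorem follows.
\end{proof}

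\begin{remark}
The bounds in Theorems~\ref{thm:zeros} and~\ref{thm:main} cannot be improved.

If the lines and $\l$ are real and no three lines are concurrent, then the kernel in Theorem~\ref{thm:main} has dimension $g-g(C)$ by Corollary~\ref{cor:main}(3). By~\eqref{eqn:ell} this must equal $\ell$. The smoothness in Corollary~\ref{cor:main}(1) cannot simply be omitted either. The nodal cubic $27xy(1-x-y)=1$ has $g=1$, but its normalization is a curve of genus zero, on which $V$ is torsion over~$\Q$.

For Theorem~\ref{thm:zeros}, take the elliptic surface given by $xy(1-x-y)=t$. Its minimal model has singular fibres of type $\mathrm I_3$, $\mathrm I_1$ and $\mathrm{IV}^*$ at $t=0$, $1/27$ and $\infty$. Pull it back, together with the element of the triangle, along a map $\P^1\to\P^1$ of degree $n$ that is unramified over these three points. The new minimal model has Euler number $12n$, so $p_g=n-1$, and the regulator vanishes at the $n$ points above $\infty$.
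\end{remark}

We finish with two families over $\Q$ that are not covered by the integrality theorem of \cite{LJ}.

\begin{example}
Let $a_1,\dots,a_d$ be distinct integers, $d\ge3$, and let $\l$ be a non-zero integer. Consider
\begin{equation*}
\l\prod_{i=1}^d(x+a_iy+a_i^2)=1.
\end{equation*}
No two of the lines are parallel and no three are concurrent, and the vertices are the points $(a_ia_j,-a_i-a_j)$. So $\l$ is in $\mathfrak a$ by Remark~\ref{remark:integral}. The projective curve is smooth at infinity. If $C^\circ$ is smooth, we therefore have a smooth plane curve of degree $d$ with $(d-1)(d-2)/2$ explicit integral elements whose regulator determinant is non-zero.

For $d\ge5$ this holds for \emph{all} choices of the $a_i$ and $\l$. Indeed, substituting $x=z_1z_2$ and $y=-z_1-z_2$ gives $f=h(z_1)h(z_2)$, with $h(z)=\prod_i(a_i-z)$. At a singular point we would have $h'(z_1)=h'(z_2)=0$ and $\l h(z_1)h(z_2)=1$. But at a zero of $h'$ the function $\abs h$ attains its maximum between two consecutive $a_i$. Evaluating at a half-integer shows that this maximum is at least $(\frac12)^2(\frac32)^2\frac52>1$.
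\end{example}

\begin{example}
For $n\ge1$ and a non-zero integer $\l$, consider
\begin{equation*}
\l\,y(y-x-1)(y+x-1)\prod_{i=2}^{n+1}(x-i)=1.
\end{equation*}
No three lines are concurrent, all vertices have integer coordinates, and $g=2n+1$. So there are $g(C)$ integral elements with non-zero regulator determinant. If $C^\circ$ is smooth, then the projective curve has degree $n+3$ and is smooth apart from an ordinary $n$-fold point at $[0,1,0]$. Its canonical system is cut out by the $x^i$ with $0\le i\le n$ and the $x^iy$ with $0\le i<n$. These include $1$, $x$ and $y$, so $C$ is not hyperelliptic. Together with the curves of composite genus in \cite[Proposition~5.1]{LJ}, this gives non-hyperelliptic examples of every genus at least three.
\end{example}

\end{document}
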